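\documentclass{amsart}

\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mtheorem}{Theorem}
\newtheorem{mcorollary}[mtheorem]{Corollary}
\newtheorem*{question}{Open Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Unrealizable braid equivalences for H\'enon maps]{Abundance of unrealizable braid equivalences for H\'enon maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that two periodic orbits of the Smale horseshoe with the same braid type can almost never be deformed into each other within the H\'enon family $F_{a,b}$, $b\geq 0$.
More precisely, there is $\kappa>0$ such that almost every horseshoe orbit of large period $N$ has a braid type shared by at least $N^\kappa$ orbits, no two of which are joined by a path of periodic orbits of H\'enon maps.
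The same is true of the periodic critical orbits of the quadratic family.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Let $P$ be a periodic orbit of an orientation-preserving homeomorphism $F$ of the plane.
Its \emph{braid type} is the isotopy class of $F$ relative to $P$, up to orientation-preserving conjugacy, see Boyland \cite{Bo}.
Orbits of the same braid type are said to be \emph{braid equivalent}.
The braid type does not change when an orbit is continued along a path of homeomorphisms.
It is much less clear whether a given finite-dimensional family has enough room to join braid equivalent orbits by such a path.

We study this problem for the \emph{H\'enon maps}
$$
F_{a,b}(x,y)=(a-x^2-by,\,x)\qquad (a\in\mathbb{R},\ b\geq 0),
$$
which are orientation-preserving diffeomorphisms for $b>0$ and reduce to the quadratic maps $x\mapsto a-x^2$ for $b=0$.
By Devaney and Nitecki \cite{DN}, the bounded orbits of $F_{24,1}$ form a Smale horseshoe, and we call its periodic orbits \emph{horseshoe orbits}.
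Two orbits of least period $N$ of maps in the family are \emph{H\'enon equivalent} if there is a continuous path $(a_s,b_s,z_s)$, $0\leq s\leq 1$, with $b_s\geq 0$ and $F_{a_s,b_s}^N(z_s)=z_s$, which starts at a point of the first orbit and ends at a point of the second.
We put no upper bound on $b_s$ and no condition on the multipliers, and the least period may drop along the way.

Nontrivial H\'enon equivalences have been observed since El Hamouly and Mira \cite{EM}.
Distinct periodic windows of the quadratic family can merge in the region $b>0$, and an orbit continued around a cusp can return with another symbolic code, see Holmes \cite{Ho} and Hansen \cite{Ha}.
The work closest to ours is that of de Carvalho, Hall and Hazard \cite{CHH}.
They defined braid equivalence \emph{in a family}, which for $\{F_{a,b}\}$ implies H\'enon equivalence, and took up the problem of whether braid equivalences between unimodal orbits are realized in the H\'enon family.
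They gave two general constructions of braid equivalent pairs, with numerical evidence that these are always realized.
We know of no pair which has been proved not to be realized.
The difficulty is that such a proof needs an invariant which is not topological and yet is preserved throughout the half-plane $b\geq 0$.

Our main result says that realization fails for almost every orbit.

\begin{mtheorem}\label{main}
There is a constant $\kappa>0$ such that the proportion of horseshoe orbits $P$ of least period $N$ with the following property tends to $1$ as $N\to\infty$.
The orbit $P$ belongs to a set of at least $N^\kappa$ horseshoe orbits which are all braid equivalent, but no two of which are H\'enon equivalent.
\end{mtheorem}

If $N$ is a large prime, these braid types are pseudo-Anosov.
Indeed, a braid type of prime period is pseudo-Anosov or of finite order \cite{Bo}, and a finite order type is carried by at most two horseshoe orbits \cite{HW}.

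Our pairs are not produced by the two constructions of \cite{CHH}, and we do not decide the expectation stated there for those constructions.
The constant $\kappa$ given by the proof is very small, and we do not know the answer to the next question.

\begin{question}
How many horseshoe orbits are H\'enon equivalent to a typical horseshoe orbit of period $N$?
\end{question}

A \emph{centre} of period $N$ is a periodic critical orbit of least period $N$ of a real quadratic map.
Its braid type is that of the horseshoe orbits with the same unimodal permutation.

\begin{mcorollary}\label{cor}
The following statements hold as $N\to\infty$.
\begin{enumerate}[\rm (i)]
\item
Choose $P$ uniformly among the horseshoe orbits of least period $N$, and then $P'$ uniformly among the horseshoe orbits braid equivalent to $P$.
The probability that $P$ and $P'$ are H\'enon equivalent tends to $0$.
\item
A proportion tending to $1$ of the centres of period $N$ belong to a set of at least $N^\kappa$ braid equivalent centres, no two of which are H\'enon equivalent.
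\end{enumerate}
\end{mcorollary}

Our braid equivalences change one symbol of a code.
This idea comes from the pruning arguments of de Carvalho and Hall \cite{CH1,CH2}, and we carry it out with the discretized braids of Ghrist, van den Berg and Vandervorst \cite{GBV}.
The obstruction is found by comparing passages of an orbit near the fold.
As in the comparison of two quadratic tangencies by Kiriki and Soma \cite[Section 3]{KS}, we estimate only relative positions, so that the term common to two passages never has to be evaluated.
The parameters which matter lie near the boundary of the horseshoe locus, described by Bedford-Smillie \cite{BS} and Arai-Ishii \cite{AI}.
Their results are not needed here, and no step is computer-assisted.

Section \ref{S_1} describes periodic orbits and their braids in terms of periodic sequences.
In Section \ref{S_2}, we construct the braid equivalences and show that a typical code admits many of them.
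Section \ref{S_3} contains the obstruction and the proofs of Theorem \ref{main} and Corollary \ref{cor}.
The idea of the obstruction is explained in Subsection \ref{SS_outline}.

\section{Periodic sequences and their braids}\label{S_1}

The facts in this section are standard.
We include their short proofs in order to fix the normalization used later.

\subsection{Periodic orbits as sequences}\label{SS_seq}

Set
$$
\alpha=\frac1{1+b},\qquad \beta=\frac b{1+b}=1-\alpha,\qquad c=\frac a{(1+b)^2}.
$$
Points $(x_j,x_{j-1})$ form an orbit of $F_{a,b}$ if and only if the numbers $X_j=-x_j/(1+b)$ satisfy
\begin{equation}\label{rec}
X_j^2=c+\alpha X_{j+1}+\beta X_{j-1}.
\end{equation}
We allow all $\beta\in[0,1]$.
Then reversing the index $j$ and exchanging $\alpha$ with $\beta$ is a symmetry, which we call \emph{time reversal}.
Elements of $\mathbb{Z}/N$ are called \emph{sites}, and elements of $\{+,-\}^{\mathbb{Z}/N}$ are called \emph{words}.

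For $c>0$, let $p>1$ be the root of $p^2=c+p$.
If $X$ is a periodic solution of (\ref{rec}), then $M=\max|X_j|$ satisfies $M^2\leq c+M$.
Hence $|X_j|\leq p$ for all $j$.

\begin{lemma}\label{l_code}
Let $c\geq 6$.
For each word $w$, there is exactly one $N$-periodic solution $X^w(c,\beta)$ of {\rm(\ref{rec})} with signs $w$.
It is continuous in $(c,\beta)$, and there are no other $N$-periodic solutions.
\end{lemma}
\begin{proof}
We argue as in Sterling-Meiss \cite{SM}.
On the cube $[-p,p]^{\mathbb{Z}/N}$, the right hand side of (\ref{rec}) lies between $c-p\geq 3$ and $p^2$.
So $X\mapsto \bigl(w_j\sqrt{c+\alpha X_{j+1}+\beta X_{j-1}}\bigr)_j$ is a contraction of the cube.
\end{proof}

Thus the horseshoe orbits of least period $N$ correspond to the words of least period $N$ up to shift, via $w\mapsto X^w(6,\frac12)$.
Let $\mathcal{P}_N$ be the space of all $(c,\beta,X)$ such that $c\leq 6$, $\beta\in[0,1]$ and $X$ is an $N$-periodic solution of (\ref{rec}).
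We set $z^w=(6,0,X^w(6,0))$ and denote by $\mathcal{C}(w)$ the connected component of $z^w$ in $\mathcal{P}_N$.
Any path of solutions can be pushed into $\mathcal{P}_N$ by replacing $(c,\beta,X^w(c,\beta))$ with $(6,\beta,X^w(6,\beta))$ whenever $c\geq 6$.
This gives the following lemma.

\begin{lemma}\label{l_comp}
If the horseshoe orbits of $w$ and $w'$ are H\'enon equivalent, then $z^{w''}\in\mathcal{C}(w)$ for some shift $w''$ of $w'$.
\end{lemma}

If two sequences $Y$, $Z$ satisfy (\ref{rec}) at the index $k$, then $d=Y-Z$ and $s=Y+Z$ satisfy
\begin{equation}\label{lin}
s_kd_k=\alpha d_{k+1}+\beta d_{k-1}.
\end{equation}

\begin{lemma}\label{l_ratio}
Suppose that $d_0=0$, that {\rm(\ref{lin})} holds with $s_k\neq 0$ for $1\leq k\leq h$, and that $|s_ks_{k+1}|\geq 4\alpha\beta$ for $1\leq k<h$.
Define $R_1=s_1$ and $R_k=s_k-\alpha\beta/R_{k-1}$.
Then
$$
\tfrac12\leq R_k/s_k\leq \tfrac32\quad(1\leq k\leq h),\qquad \alpha^hd_{h+1}=R_1\cdots R_h\,d_1.
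$$
\end{lemma}
\begin{proof}
If $|R_{k-1}|\geq|s_{k-1}|/2$, then $|\alpha\beta/R_{k-1}|\leq |s_k|/2$.
If $\alpha d_k=R_{k-1}d_{k-1}$, then (\ref{lin}) gives $\alpha d_{k+1}=R_kd_k$.
Both assertions follow by induction.
\end{proof}

\subsection{Braids of periodic sequences}

Following \cite{GBV}, we consider the set $\mathcal{D}_N$ of all $X\in\mathbb{R}^{\mathbb{Z}/N}$ such that
\begin{equation}\label{transv}
(X_{i+1}-X_{j+1})(X_{i-1}-X_{j-1})<0\quad\text{whenever $i\neq j$ and $X_i=X_j$}.
\end{equation}
Every element of $\mathcal{D}_N$ has least period $N$.

\begin{lemma}\label{l_braid}
If $X^w(6,\frac12)$ and $X^{w'}(6,\frac12)$ are joined by a path in $\mathcal{D}_N$, then the horseshoe orbits of $w$ and $w'$ are braid equivalent.
\end{lemma}
\begin{proof}
For $X\in\mathcal{D}_N$, move each point $(X_j,X_{j-1})$ linearly to $(X_j,-X_{j+1})$, and then rotate the plane through the angle $\pi/2$.
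By (\ref{transv}) no two points collide, and the $j$-th point ends at $(X_{j+1},X_j)$.
We obtain a loop in the space of $N$-point subsets of the plane which depends continuously on $X$.

In the present coordinates, $F_{24,1}$ is the map $S(x,y)=(x,\,y+12-2x^2)$ followed by this rotation.
The linear homotopy from the identity to $S$ is an isotopy.
When $X$ is a horseshoe orbit, our loop is the trace of the orbit under the resulting isotopy from the identity to $F_{24,1}$.
Hence its free homotopy class determines the braid type.
\end{proof}

\section{Changes of symbols in horseshoe braids; revisited}\label{S_2}

De Carvalho and Hall \cite{CH1,CH2} obtain braid equivalent horseshoe orbits by changing the code at suitable passages near the fold.
We prove the version of this principle that we need, and then count how often it applies.

Throughout, $K\geq 2$ is a fixed even integer.
Its value is an absolute constant, chosen in Lemma \ref{l_compare}.

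\subsection{Existence of braid equivalences}

The \emph{future} of a site $j$ in a word $w$ is $w_{j+1}w_{j+2}\cdots$, and its \emph{past} is $w_{j-1}w_{j-2}\cdots$.
Note that both are read away from $j$.
Exponents denote repetition.
For $k\geq2$, we set
$$
A_k={-}\,{+}^k\,({-}{+}{+})^K,
$$
and denote its length by $T_k=k+1+3K$.

\begin{definition}\label{d_triple}
Let $m,n\geq 2$.
A site is an \emph{$(m,n)$-visit} if its past begins with ${-}{+}^m$ and its future begins with ${-}{+}^n$.
We say that $w$ has a \emph{triple of type $(m,n)$} if it has exactly three $(m,n)$-visits $v_0,v_+,v_-$, and their pasts and futures begin as follows.
$$
\begin{array}{c|ll}
 &\text{past}&\text{future}\\ \hline
v_0& A_m{+}& A_n{+}\\
v_+& A_m{-}& {-}{+}^{n+1}\\
v_-& {-}{+}^{m+1}& A_n{-}
\end{array}
$$
The site $v_0$ is the \emph{pivot} of the triple.
The \emph{flip} at $v_0$ changes the sign $w_{v_0}$.
\end{definition}

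\begin{remark}\label{r_flip}
In each of the strings in Definition \ref{d_triple}, every letter has a neighbour $+$ within the same string.
Both neighbours of a pivot carry the sign $-$.
So no occurrence of any such string covers a pivot, before or after the flip.
Consequently a flip changes neither the visits nor the triples of any type.
It also leaves all pairs of adjacent signs ${+}{+}$ unchanged.
Triples of different types have different pivots, since the past and future of the pivot determine $m$ and $n$.
\end{remark}

\begin{lemma}\label{l_flip}
Let $w'$ be obtained from $w$ by the flip at the pivot of a triple.
Then $w$ and $w'$ have least period $N$, and their horseshoe orbits are braid equivalent.
\end{lemma}
\begin{proof}
Take $c=6$, $\beta=\frac12$, and write $v=v_0$.
For $t\in[-3,3]$, the contraction in the proof of Lemma \ref{l_code} gives a unique $X=X(t)$ in the cube such that $X_v=t$ and, for each $j\neq v$, $X_j$ has the sign $w_j$ and satisfies (\ref{rec}).
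It is continuous in $t$, and $|X_j|\geq\sqrt3$ for $j\neq v$.
The function
$$
Q(t)=t^2-6-\tfrac12(X_{v+1}+X_{v-1})
$$
is negative at $0$.
By Lemma \ref{l_code} it has exactly two zeros, one of each sign, and they correspond to $X^w$ and $X^{w'}$.
Hence $Q\leq 0$ on the closed interval between them.
By Lemma \ref{l_braid}, it is enough to show that $X(t)\in\mathcal{D}_N$ on this interval.

Suppose first that $X_j=X_v$ with $j\neq v$, and set $d_k=X_{v+k}-X_{j+k}$.
Then $d_0=0$ and $d_1+d_{-1}=-2Q(t)\geq0$.
So (\ref{transv}) for this pair follows once we show that $d_1<0$ or $d_{-1}<0$.

Assume that the futures of $v$ and $j$ first differ at position $h$, and that none of the sites $v+k$, $j+k$ with $1\leq k\leq h$ equals $v$.
Then $d_h$ has the sign $w_{v+h}$, and Lemma \ref{l_ratio} gives
\begin{equation}\label{sign}
\operatorname{sign}d_1=w_{v+1}w_{v+2}\cdots w_{v+h},
\end{equation}
where the right hand side is a product of signs.
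Up to time reversal, there are three cases.
\begin{itemize}
\item
$j=v-1$ or $j=v-2$.
Then $X_{j-1}>0>X_{v-1}$, so $d_{-1}<0$.
\item
$j=v_-$.
By Remark \ref{r_flip}, (\ref{sign}) applies with $h=T_n+1$.
The string $A_n{+}$ has $K+1$ minus signs, so $d_1<0$.
\item
$j\neq v\pm1,v\pm2$, and the future of $j$ does not begin with ${-}{+}^n$.
Then $h\leq n+1$.
If $j+k=v$ with $1\leq k\leq h$, then $k\geq 3$ and $w_{j+k-1}=-$, so the futures would differ already at position $k-1$.
Thus (\ref{sign}) applies, and again $d_1<0$.
\end{itemize}

Suppose next that $X_i=X_j$, where $i$, $j$ and $v$ are distinct, and set $d_k=X_{i+k}-X_{j+k}$.
Then $d_1+d_{-1}=0$, so (\ref{transv}) holds unless $d_1=0$.
If $d_1=0$, then by (\ref{lin}) $d_k$ keeps vanishing up to and including the first $k\geq1$ with $v\in\{i+k,j+k\}$.
There $d_k=d_{k-1}=0$, which contradicts the case already treated.
\end{proof}

\subsection{Abundance of triples}

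Set $\ell=\lfloor\log_2N\rfloor$ and $L=\lceil 0.95\,\ell\rceil$.
A type $(m,n)$ is \emph{admissible} if
$$
m+n=\ell,\qquad |m-n|\leq \ell/3000.
$$
A \emph{long run} of a word is a maximal block of consecutive signs $+$ of length at least $0.55\,\ell$.

\begin{definition}
A word is \emph{regular} if it satisfies the following conditions.
\begin{enumerate}[(R1)]
\item At least ten sites lie between the end of any long run and the beginning of the next.
\item There are a $(2,L)$-visit and an $(L,2)$-visit.
\item No visit of admissible type lies within distance $\ell$ of a long run.
\end{enumerate}
\end{definition}

Regularity is invariant under shifts and time reversal.
By Remark \ref{r_flip}, it is also invariant under flips.

We use the Poisson approximation theorem of Arratia, Goldstein and Gordon \cite[Theorem 2]{AGG} in the following form.
Let $(I_\gamma)$ be a finite family of $\{0,1\}$-valued random variables with means $\pi_\gamma$.
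Suppose that each $\gamma$ has a set of indices $B_\gamma\ni\gamma$ such that $I_\gamma$ is independent of the family $(I_{\gamma'})_{\gamma'\notin B_\gamma}$.
Set
$$
b_1=\sum_\gamma\sum_{\gamma'\in B_\gamma}\pi_\gamma \pi_{\gamma'},\qquad
b_2=\sum_\gamma\sum_{\gamma'\in B_\gamma\setminus\{\gamma\}}\mathbb{E}(I_\gamma I_{\gamma'}).
$$
Then the total variation distance between $(I_\gamma)$ and a family of independent Poisson variables with the same means is at most $4(b_1+b_2)$.

\begin{lemma}\label{l_count}
There is $\kappa>0$ such that the proportion of words which are regular and have at least $\kappa\log_2N$ triples of admissible type tends to $1$ as $N\to\infty$.
\end{lemma}
\begin{proof}
Let $w$ be a uniformly random word.
Condition (R1) fails with probability $O(N2^{-1.1\ell})$.
There are $\lfloor N/(L+5)\rfloor$ disjoint blocks of length $L+5$, and each displays a $(2,L)$-visit independently with probability $2^{-L-4}$.
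The same holds for $(L,2)$-visits, so (R2) holds with probability tending to $1$.
A block of $\lceil0.55\,\ell\rceil$ signs $+$ near a visit of admissible type lies on one side of the visit, and at least $0.04\,\ell$ of its signs are not prescribed by the visit.
So (R3) fails with probability $O(N\ell^22^{-1.04\ell})$.
Hence $w$ is regular with probability tending to $1$.

To count triples, consider the pairs $\gamma=(j,u)$, where $j$ is a site and $u$ is a string of length $2\ell+1$ whose middle position is a visit of some admissible type.
Let $I_\gamma=1$ if $w$ reads $u$ around $j$, and let $B_\gamma$ consist of the pairs $(j',u')$ with $j'$ within distance $2\ell$ of $j$.
A given site is a visit of admissible type with probability at most $\ell2^{-\ell}$, so $b_1=O(N\ell^32^{-2\ell})$.
Different strings at the same site exclude each other.
For two visits at distinct nearby sites, the prescribed future of the later one is disjoint from all the signs prescribed by the earlier one.
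Thus $b_2=O(N\ell^32^{-1.49\ell})$.
Both numbers tend to $0$, and we may replace $(I_\gamma)$ by independent Poisson variables.

For an admissible type $(m,\ell-m)$, let $\Gamma_m$ be the set of indices which describe visits of this type, and let $G_m$ be the event that there is a triple of this type.
The total mean over $\Gamma_m$ is $\lambda=N2^{-\ell-2}\in[\frac14,\frac12)$.
For large $N$, the three rows in Definition \ref{d_triple} define disjoint subsets of $\Gamma_m$, with total means $\lambda2^{-6K-2}$, $\lambda2^{-3K-2}$ and $\lambda2^{-3K-2}$.
Therefore
$$
\mathbb{P}(G_m)=e^{-\lambda}\lambda^32^{-12K-6}\geq\delta
$$
for a constant $\delta>0$.

The total mean over $\Gamma_m\cap\Gamma_{m'}$ is $\lambda2^{-|m-m'|}$.
If we replace the variables in this intersection by $0$, then $G_m$ becomes an event independent of $G_{m'}$, and it is altered with probability at most $\lambda2^{-|m-m'|}$.
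So the covariance of $G_m$ and $G_{m'}$ is at most $2^{-|m-m'|}$ in absolute value.
There are at least $\ell/4000$ admissible types for large $N$.
The number of events $G_m$ which occur thus has mean at least $\delta\ell/4000$ and variance at most $3\ell$.
Chebyshev's inequality proves the lemma with $\kappa=\delta/10^4$.
\end{proof}

\section{Existence of unrealizable braid equivalences in the H\'enon family}\label{S_3}

We now show that the sign at a pivot cannot be changed by continuation.
Throughout this section, $N$ is sufficiently large.

\subsection{Outline of proof of Theorem \ref{main}}\label{SS_outline}

At a visit $v$, the equation (\ref{rec}) reads
$$
X_v^2=c-\alpha|X_{v+1}|-\beta|X_{v-1}|.
$$
Roughly speaking, the sign at $v$ can change only when the right hand side becomes small.
Let us say informally that a visit is deeper in the future if $|X_{v+1}|$ is larger, and deeper in the past if $|X_{v-1}|$ is larger.
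Lemma \ref{l_flip} holds because no site is deeper than the pivot in both directions.

In the H\'enon family, however, the two depths are added.
The visit $v_+$ is much deeper than $v_0$ in the future and only slightly shallower in the past, and the reverse holds for $v_-$.
Whatever the weight $\beta$ is, one of $v_\pm$ reaches the fold before $v_0$ does, and the orbit disappears there.

To turn this into a proof, we show in Subsection \ref{SS_persist} that the signs around the three visits are constant on the whole component $\mathcal{C}(w)$.
In Subsection \ref{SS_inv}, we cover $\mathcal{C}(w)$ by two closed sets, with $X_{v_0}\neq X_{v_+}$ on the first and $X_{v_0}\neq X_{v_-}$ on the second.
A convexity argument shows that the two differences have the same sign on the overlap.
This sign is the required invariant.

\subsection{Persistence of signs}\label{SS_persist}

We set
$$
\mu=\max\{\alpha,\beta\},\qquad q=p+\sqrt c,\qquad \eta=3\left(\tfrac37\right)^{L-2}=O(2^{-1.16\ell}).
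$$
All parameters considered below satisfy $1+\mu-2\eta\leq p\leq 3$.
Since $c=p(p-1)$ and $\eta$ is small, this implies
\begin{equation}\label{num}
\sqrt c>0.86,\qquad \sqrt c-\mu>0.36,\qquad q>7/3.
\end{equation}
In terms of $e_k=p-X_k\in[0,2p]$, the equation (\ref{rec}) becomes
\begin{equation}\label{def}
(p+X_k)e_k=\alpha e_{k+1}+\beta e_{k-1}.
\end{equation}
If $X_{k-1},X_k,X_{k+1}\geq0$, then $X_k\geq\sqrt c$ and hence
\begin{equation}\label{decay}
qe_k\leq\alpha e_{k+1}+\beta e_{k-1}.
\end{equation}

The next lemma says that one very deep visit bounds the parameter from below.

\begin{lemma}\label{l_guard}
Let $(c,\beta,X)\in\mathcal{P}_N$ satisfy $c>0$, $\beta\leq\frac12$ and $p\geq1+\alpha-2\eta$.
Suppose that $X_{-2}\geq 0$, $X_{\pm1}\leq0$ and $X_2,\dots,X_{L+1}\geq0$.
Then $p\geq 2-\frac{19}{20}\beta-\eta$.
\end{lemma}
\begin{proof}
By (\ref{decay}), $e_k\leq\frac37\max\{e_{k-1},e_{k+1}\}$ for $3\leq k\leq L$.
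If $e_3>\frac37e_2$, we get successively $e_k\leq\frac37e_{k+1}$ for $3\leq k\leq L$, and so $e_3\leq\eta$.
In any case $e_3\leq\frac37e_2+\eta$.
Since $c-\beta p\geq-6\eta$, we have $X_2^2\geq c-\beta p+\alpha\sqrt c>\alpha^2$ by (\ref{num}).
Hence $p+X_2-\frac37\alpha\geq\frac{18}7\alpha-2\eta\geq\frac52\alpha$, and (\ref{def}) for $k=2$ gives $\frac52\alpha e_2\leq2\beta p+\eta$.
So the number $B=c+\alpha X_2\geq c$ satisfies
\begin{equation}\label{eqB}
p-\sqrt B=\frac{\beta p+\alpha e_2}{p+\sqrt B}\leq\frac{\frac95\beta p+\eta}{q}.
\end{equation}

Let $t=X_0$.
From $X_1^2=B+\beta t$ and $X_{-1}^2\geq c+\alpha t$, we obtain
$$
|X_1|\geq\sqrt B-\frac{\beta|t|}{\sqrt c},\qquad |X_{-1}|\geq\sqrt c-\frac{\alpha|t|}{\sqrt c}.
$$
Minimizing over $t$, we find that
$$
c=t^2+\alpha|X_1|+\beta|X_{-1}|\geq\alpha\sqrt B+\beta\sqrt c-\frac{\alpha^2\beta^2}c.
$$
Now $p-c=p(2-p)$ and $p-\sqrt c=p/q$.
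Together with (\ref{eqB}), this gives
$$
2-p\leq\beta\left(\frac{1+\frac95\alpha}{q}+\frac{\alpha^2\beta}{cp}\right)+\eta.
$$
Both terms in the parentheses decrease with $p$.
At $p=1+\alpha$, the second one is $\alpha\beta/(1+\alpha)^2\leq\frac19$.
The first one is then at most $\frac56$, because this amounts to $1+5.8\,\alpha\leq5\sqrt{\alpha+\alpha^2}$, which holds at $\alpha=\frac12$ and $\alpha=1$, and in between by concavity.
Since $\frac56+\frac19<\frac{19}{20}$ and $\eta$ is small, the lemma follows.
\end{proof}

An \emph{edge} is a pair $\{j,j+1\}$ of adjacent sites.
It is \emph{positive} for $w$ if $w_j=w_{j+1}=+$.
If a long run of $w$ occupies the sites $i,\dots,i'$, we call the edges $\{i-3,i-2\}$ and $\{i'+2,i'+3\}$ \emph{free}.

\begin{lemma}\label{l_persist}
Let $w$ be regular.
Every $(c,\beta,X)\in\mathcal{C}(w)$ has $c>0$ and satisfies the following conditions.
\begin{enumerate}[\rm (i)]
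\item $p\geq1+\mu+\frac1{20}(1-\mu)-\eta$.
\item If the edge $\{j,j+1\}$ is not free, then $\min\{X_j,X_{j+1}\}$ is strictly positive when the edge is positive for $w$, and strictly negative otherwise.
\item $c+\mu X_j>0$ for every site $j$ which is not adjacent to a long run of $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal{O}$ be the set of points of $\mathcal{P}_N$ which satisfy $c>0$, $p>1+\mu-2\eta$ and (ii).
It is open and contains $z^w$.
We will prove (i)--(iii) at every point of its closure.
Then $\mathcal{O}$ is also closed, and hence contains $\mathcal{C}(w)$.

Take a point in the closure.
It satisfies (ii) with weak inequalities.
By time reversal we may assume that $\beta\leq\frac12$, so $\mu=\alpha$.
Place a $(2,L)$-visit of $w$ at the site $0$.
By (R1), the only free edge in $[-3,L+1]$ is $\{-1,0\}$.
So the sign conditions of Lemma \ref{l_guard} hold on $\mathcal{O}$, and hence on its closure.
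This proves (i).

For (iii), we prove the following statement:
\begin{equation}\label{star}
\text{if $c+\alpha X_j\leq0$, then a long run of $w$ begins at $j+1$.}
\end{equation}
The hypothesis gives $X_j<0$ and $c\leq\alpha p$, that is, $p\leq1+\alpha\leq 2$.
By (i), $\beta\leq20\eta$ and
$$
p+X_j\leq p-c/\alpha=p(1+\alpha-p)/\alpha\leq4\eta.
$$
Then (\ref{def}) gives $\alpha e_{j+1}\leq16\eta$, and $\alpha e_{k+1}\leq4e_k$ for all $k$.
Hence $e_{j+k}\leq4\eta(4/\alpha)^k$ for $k\geq 1$.
This is $O(2^{-0.04\ell})$ for $k\leq M=\lfloor0.56\,\ell\rfloor$, so $X_{j+1},\dots,X_{j+M}>0$.

It follows that every edge in $[j+1,j+M]$ is positive for $w$ or free.
Each free edge is adjacent to an edge which is neither positive nor free, namely $\{i-2,i-1\}$ or $\{i'+1,i'+2\}$ in the notation above.
So only the first and the last edge of $[j+1,j+M]$ can be free, and $[j+2,j+M-1]$ lies in a long run.
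By (R1), neither $\{j,j+1\}$ nor $\{j+1,j+2\}$ is free.
The signs of $X$ now show that the latter edge is positive for $w$ and the former is not.
This proves (\ref{star}).

It remains to prove that the inequalities in (ii) are strict.
Suppose that the minimum of $X$ over some edge is $0$, attained at the site $i$.
Then $c+\alpha X_{i+1}+\beta X_{i-1}=0$.
If $X_{i+1}\geq0$, then $c\leq\beta p$, that is, $p\leq1+\beta$, which contradicts (i).
So the edge is $\{i-1,i\}$, and $c+\alpha X_{i+1}\leq0$.
By (\ref{star}), a long run begins at $i+2$.
Thus the edge is free.
\end{proof}

\begin{remark}\label{r_signs}
Suppose that a regular word $w$ has a triple of admissible type.
By (R3), the strings prescribed in Definition \ref{d_triple} are far from all long runs and free edges.
Each letter in them has a neighbour $+$ in the same string.
So Lemma \ref{l_persist} shows that, everywhere on $\mathcal{C}(w)$, $X_j$ is non-zero and has the sign $w_j$ at each site covered by these strings.
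The inequality $c+\mu X_j>0$ holds at these sites and at the three visits.
Moreover $|X_v|\leq\sqrt c$ at each of the three visits, since $X_{v\pm1}<0$.
\end{remark}

\subsection{Existence of an invariant sign}\label{SS_inv}

Fix an admissible type $(m,n)$, and parameters $c\leq6$ and $\beta$ which satisfy Lemma \ref{l_persist}\,(i).
Let
$$
\Lambda=p+\sqrt{p^2-\alpha\beta}\in[2,6],\qquad\text{so that}\quad \Lambda=2p-\alpha\beta/\Lambda.
$$
For $0<\beta<1$, the eigenvalues of the H\'enon map at the fixed point $X\equiv p$ are $\Lambda/\alpha$ and $\beta/\Lambda$.
We consider the condition
\begin{equation}\label{plus}
(\beta/\Lambda)^m\leq(\alpha/\Lambda)^n.
\end{equation}
It implies $\beta\leq0.501$.
Indeed, if $\beta>0.501$, the left hand side is positive and exceeds the right hand side by a factor of at least $(501/499)^n12^{-|m-n|}$.
This factor is greater than $1$ because $|m-n|\leq n/1000$.

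A finite sequence $Y=(Y_k)$, $-T_m-1\leq k\leq n+2$, is called a \emph{passage} if it has the following properties.
\begin{itemize}
\item $|Y_0|\leq\sqrt c$, and $|Y_k|\leq p$ and $c+\mu Y_k>0$ for all $k$.
\item (\ref{rec}) holds at each index $k\neq0$ with $-T_m\leq k\leq n+1$.
\item The signs of $Y_{-1},\dots,Y_{-T_m}$ spell $A_m$, and those of $Y_1,\dots,Y_{n+1}$ spell ${-}{+}^n$.
\end{itemize}

\begin{lemma}\label{l_compare}
If $K$ is a sufficiently large absolute constant, the following holds under {\rm(\ref{plus})}.
Let $Y$, $Z$ be passages with $Y_0=Z_0$, $Y_{n+2}\leq-\frac12$ and $Z_{n+2}\geq0$.
Then $d=Y-Z$ satisfies $\alpha d_1+\beta d_{-1}>0$.
\end{lemma}
\begin{proof}
The letter $C$ denotes absolute constants, independent of $K$.
We first bound the terms of a passage from below, at the indices where the sign is prescribed.
By (\ref{num}),
$$
Y_{\pm1}^2\geq c-\mu\sqrt c>0.55^2.
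$$
Every other negative term has two positive neighbours, so its modulus is at least $\sqrt c$.
If $Y_k$ and $Y_{k+1}$ are positive, the first property of a passage gives $Y_k^2>\alpha Y_{k+1}$ and $Y_{k+1}^2>\beta Y_k$.
Hence
$$
Y_kY_{k+1}>\alpha\beta,\qquad Y_k^3>\alpha^2\beta,\qquad Y_{k+1}^3>\alpha\beta^2.
$$
Every positive term belongs to such a pair.
Since $\alpha^2\beta$ and $\alpha\beta^2$ are at most $\frac4{27}<0.55^3$, every positive term exceeds $\alpha\beta/0.55$.
Thus $|Y_kY_{k+1}|>\alpha\beta$ for all adjacent terms with prescribed signs, and the same holds for $Z$.
As $|s_k|=|Y_k+Z_k|\geq2\sqrt{Y_kZ_k}$, Lemma \ref{l_ratio} applies in both directions.
It gives numbers $R_k$ with the sign of $Y_k$ such that $\sqrt{Y_kZ_k}\leq|R_k|\leq9$ and
\begin{equation}\label{prod}
\alpha^{n+1}d_{n+2}=R_1\cdots R_{n+1}\,d_1,\qquad
\beta^{T_m}d_{-T_m-1}=R_{-1}\cdots R_{-T_m}\,d_{-1}.
\end{equation}

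Summing (\ref{decay}) over $3\leq k\leq n$, for $Y$ and for $Z$, we get $\sum_{k=3}^n|s_k-2p|\leq C$.
For these $k$ we have $R_k\geq\sqrt c$.
Moreover
$$
R_k-\Lambda=(s_k-2p)+\frac{\alpha\beta}{\Lambda R_{k-1}}(R_{k-1}-\Lambda),
$$
and the coefficient of $R_{k-1}-\Lambda$ lies in $[0,\frac12]$ for $4\leq k\leq n$.
Hence $\sum_{k=3}^n|R_k-\Lambda|\leq C$.
The same argument works for negative indices.
Therefore
\begin{equation}\label{dist}
R_3\cdots R_n\leq C\Lambda^{n-2},\qquad R_{-3}\cdots R_{-m}\geq C^{-1}\Lambda^{m-2}.
\end{equation}

In the first equation of (\ref{prod}), $d_{n+2}\leq-\frac12$ and $R_1$ is the only negative $R_k$.
Since $\alpha\geq0.499$, we obtain
$$
\alpha d_1\geq C^{-1}(\alpha/\Lambda)^n.
$$
This finishes the proof if $\beta=0$.
If $\beta>0$, the second equation gives
$$
|\beta d_{-1}|\leq6\beta\prod_{k=1}^{T_m}\frac{\beta}{|R_{-k}|}.
$$
The factor with $k=1$ is at most $2\beta$.
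Each of the factors with $k=2$ and $k=m+1$ is at most $0.55/\alpha<2$.
By (\ref{dist}), the factors with $3\leq k\leq m$ contribute at most $C(\beta/\Lambda)^{m-2}$.
Each of the $K$ blocks ${-}{+}{+}$ contributes at most $\beta^3/(\alpha\beta\sqrt c)<\frac23$.
Altogether,
$$
|\beta d_{-1}|\leq C\left(\tfrac23\right)^K(\beta/\Lambda)^m.
$$
By (\ref{plus}), this is less than $\alpha d_1$ if $K$ is large enough.
\end{proof}

From now on, $w$ is a regular word with a triple $v_0,v_+,v_-$ of admissible type $(m,n)$.
We regard $t_0=X_{v_0}$ and $t_\pm=X_{v_\pm}$ as functions on $\mathcal{C}(w)$.
Let $\mathcal{C}^+$ be the closed subset of $\mathcal{C}(w)$ on which (\ref{plus}) holds, and $\mathcal{C}^-$ the closed subset on which the opposite weak inequality holds.

\begin{lemma}\label{l_convex}
We have $t_0\neq t_+$ on $\mathcal{C}^+$ and $t_0\neq t_-$ on $\mathcal{C}^-$.
On $\mathcal{C}^+\cap\mathcal{C}^-$, the differences $t_0-t_+$ and $t_0-t_-$ have the same sign.
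\end{lemma}
\begin{proof}
By Remark \ref{r_signs}, $Y_k=X_{v_0+k}$ and $Z_k=X_{v_++k}$ define passages with $Y_{n+2}\leq-\sqrt c$ and $Z_{n+2}>0$.
Both also satisfy (\ref{rec}) at $k=0$.
So $t_0=t_+$ implies $\alpha d_1+\beta d_{-1}=0$, which Lemma \ref{l_compare} excludes on $\mathcal{C}^+$.
The assertion for $\mathcal{C}^-$ follows by time reversal.

Now fix a point of $\mathcal{C}^+\cap\mathcal{C}^-$.
There $\alpha,\beta\in[0.499,0.501]$, and Lemma \ref{l_persist}\,(i) gives
$$
c-\mu p=p(p-1-\mu)\geq0.037.
$$
For $|t|\leq\sqrt c$, we look for a sequence $Y(t)=(Y_k)$, $-T_m-1\leq k\leq T_n+1$, with $Y_0=t$ and with $Y_k=X_{v_0+k}$ at the two end indices.
At the remaining indices, which we call inner, we require that $Y_k$ has the sign $w_{v_0+k}$ and satisfies (\ref{rec}).

Consider the box in which each inner $Y_k$ ranges over $[0,p]$ or $[-p,0]$, according to its sign.
Every inner index has an inner neighbour with the sign $+$.
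So the right hand side of (\ref{rec}) lies in $[0.037,p^2]$ on the box.
Taking square roots with the given signs maps the box continuously to itself, and Brouwer's theorem gives a solution.
The least modulus $y$ of an inner term of any solution satisfies $y^2\geq0.037+0.499\,y$, so $y>0.56$.
Since $2y>\alpha+\beta$, the linear system (\ref{lin}) is strictly diagonally dominant.
Hence the solution is unique, and it is smooth in $t$ by the Implicit Function Theorem.

Define
$$
Q(t)=t^2-c-\alpha Y_1(t)-\beta Y_{-1}(t).
$$
By uniqueness $Y_k(t_0)=X_{v_0+k}$, so $Q(t_0)=0$.
The sequence $Y(t_+)$ restricts to a passage with $Y_{n+2}<-0.56$.
Applying Lemma \ref{l_compare} to it and $Z$, we get $Q(t_+)=-(\alpha d_1+\beta d_{-1})<0$.
By time reversal, $Q(t_-)<0$ as well.
If $Q$ is convex, then $t_0$ cannot lie between $t_+$ and $t_-$, which is our assertion.

To prove convexity, let $\xi_k=Y_k'(t)$ and $\zeta_k=Y_k''(t)$.
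Then $\xi_0=1$ and $\zeta_0=0$, and both sequences vanish at the end indices.
At the inner indices,
$$
2Y_k\xi_k=\alpha\xi_{k+1}+\beta\xi_{k-1},\qquad
2\xi_k^2+2Y_k\zeta_k=\alpha\zeta_{k+1}+\beta\zeta_{k-1}.
$$
The first equation gives $1.12\,|\xi_k|\leq0.501(|\xi_{k+1}|+|\xi_{k-1}|)$.
By downward induction from $k=T_n$, we have $|\xi_k|\leq0.64\,|\xi_{k-1}|$ for $k\geq1$.
The same holds on the negative side, so $|\xi_k|\leq0.64^{|k|}$ for all $k$.

Set $W_k=\alpha(\alpha/\beta)^k(\xi_k\zeta_{k+1}-\zeta_k\xi_{k+1})$.
The two equations give
$$
W_k-W_{k-1}=2(\alpha/\beta)^k\xi_k^3\qquad(1\leq k\leq T_n).
$$
As $W_0=\alpha\zeta_1$ and $W_{T_n}=0$, we obtain $-\alpha\zeta_1=2\sum_{k\geq1}(\alpha/\beta)^k\xi_k^3$.
Time reversal gives the corresponding formula for $-\beta\zeta_{-1}$.
Since $\frac{501}{499}\cdot0.64^3<0.27$, we conclude that
$$
Q''(t)=2+2\sum_{k\neq0}(\alpha/\beta)^k\xi_k^3\geq2-4\sum_{k\geq1}0.27^k>0.
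$$
Thus $Q$ is convex.
\end{proof}

\begin{lemma}\label{l_inv}
Let $w'$ be obtained from $w$ by flips at any set of pivots.
If the horseshoe orbits of $w$ and $w'$ are H\'enon equivalent, then $w'_{v_0}=w_{v_0}$.
\end{lemma}
\begin{proof}
By Lemma \ref{l_comp}, $z^{w''}\in\mathcal{C}(w)$ for a shift $w''$ of $w'$.
By Remark \ref{r_signs}, the past and future of $v_0$ in $w''$ begin with $A_m{+}$ and $A_n{+}$.
By Remark \ref{r_flip}, $v_0$ is the only site with this property in $w'$.
Hence the shift is trivial, and $z^{w'}\in\mathcal{C}(w)$.

Define $\chi=\operatorname{sign}(t_0-t_+)$ on $\mathcal{C}^+$ and $\chi=\operatorname{sign}(t_0-t_-)$ on $\mathcal{C}^-$.
By Lemma \ref{l_convex}, $\chi$ is a well-defined continuous function on $\mathcal{C}(w)$ with values $\pm1$.
So it is constant.

The point $z^{w'}$ has $\beta=0$ and lies in $\mathcal{C}^+$.
At this point, $d_k=X_{v_0+k}-X_{v_++k}$ satisfies $d_{k+1}=s_kd_k$ by (\ref{lin}).
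We have $d_{n+2}<0$, $s_1<0$ and $s_2,\dots,s_{n+1}>0$, so $t_0^2-t_+^2=d_1>0$.
Therefore $\chi(z^{w'})=\operatorname{sign}t_0=w'_{v_0}$.
In the same way $\chi(z^w)=w_{v_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix an even $K$ as in Lemma \ref{l_compare}, and then $\kappa$ as in Lemma \ref{l_count}.
Call a word, and its horseshoe orbit, \emph{good} if it is regular and has at least $\kappa\log_2N$ triples of admissible type.
Good words have least period $N$ by Lemma \ref{l_flip}, and each orbit of least period $N$ corresponds to exactly $N$ words.
So, by Lemma \ref{l_count}, the proportion of good orbits tends to $1$.

Let $w$ be good, with exactly $r$ triples of admissible type.
Flips at their pivots produce $2^r\geq N^\kappa$ words, which we call the \emph{cube} of $w$.
By Remark \ref{r_flip}, all of them are good and have the same triples.
By Lemma \ref{l_flip}, their orbits are braid equivalent.
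Any two words in the cube differ at some pivot.
By Lemma \ref{l_inv} their orbits are not H\'enon equivalent, and in particular they are distinct.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) Let $\mathcal{B}$ be the set of horseshoe orbits of a given braid type.
The good orbits in $\mathcal{B}$ are partitioned into cubes.
Each cube has at least $N^\kappa$ elements and meets each H\'enon equivalence class at most once.
So at most $N^{-\kappa}\#\mathcal{B}$ good orbits in $\mathcal{B}$ are H\'enon equivalent to a given orbit.
The orbit $P'$ is itself uniformly distributed, and hence it is good with probability tending to $1$.
The probability in question is therefore at most $N^{-\kappa}+o(1)$.

(ii) We use the classical description of the periodic orbits of the real quadratic family \cite{DH,MT}.
Each orbit of least period $N$ at $a=6$ is joined to exactly one centre by a path of orbits of least period $N$ with $b=0$, and each centre is joined in this way to one or two orbits at $a=6$.
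The permutation is constant along these paths.
By Lemma \ref{l_code}, we thus have a surjection from horseshoe orbits to centres which is at most two-to-one and preserves both the braid type and the H\'enon equivalence class.
The proportion of centres which are images of good orbits tends to $1$, and the images of the cubes are the required sets.
\end{proof}

\end{document}
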